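\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The crossing number of composite knots]
{A short proof of the Qiu--Wang bound for the crossing number of composite knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 57K10; Secondary 57K30}
\keywords{crossing number, composite knot, normal surface, linking number}

\begin{abstract}
Write $c(K)$ for the crossing number of a knot $K$. Qiu and Wang proved that every nontrivial connected sum $K=K_1\#\cdots\#K_n$ satisfies
\[c(K)>\frac{1}{16}(c(K_1)+\cdots+c(K_n)).\]
We give a short, self-contained proof. It uses ordinary normal triangles and quadrilaterals, and it obtains a diagram of each summand from a cocycle that represents the linking number with $K$ modulo $2$.
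\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}
Write $c(K)$ for the crossing number of a knot $K$, and $\#$ for the connected sum of oriented knots. Joining two diagrams shows that $c(K_1\#K_2)\leq c(K_1)+c(K_2)$, and a classical conjecture says that equality holds. The conjecture is known for alternating knots \cite{Ka,Mu,Th}, adequate knots \cite{LT}, and torus knots \cite{Di}. For arbitrary knots, Lackenby \cite{La} proved that the crossing numbers of the summands add up to at most $152$ times that of the sum, and Ito \cite{It} gave an estimate involving the braid index. Qiu and Wang \cite{QW} lowered $152$ to $16$. A recent preprint of Kawauchi \cite{Kw} claims the full conjecture by four-dimensional methods; we have not been able to verify that argument, and we do not use it. Our purpose is to give a short proof of the theorem of Qiu and Wang, in the following form.

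\begin{theorem}\label{thm:main}
Let $K_1,\ldots,K_n$ be oriented knots whose sum $K=K_1\#\cdots\#K_n$ is nontrivial. Then
\[c(K_1)+\cdots+c(K_n)\leq 16\,c(K)-12.\]
In particular, $c(K)>\frac{1}{16}(c(K_1)+\cdots+c(K_n))$.
\end{theorem}

The overall strategy is Lackenby's: put the decomposing annuli in normal form, with their boundaries gathered at one place, and draw each summand on the boundary of its exterior, away from the regions between parallel normal disks. Proposition~\ref{prop:ring} plays the role of his annular simplifications. The decomposition we use is the one described by Weeks \cite[Section~3]{We}, which is essentially dual to the handle structure in \cite{La}. As in \cite{QW}, we control parallel regions by minimizing a complexity, and we count crossings by straightening arcs one cell at a time.

The new ingredient is a mod $2$ cocycle, which selects the curves to be drawn (Proposition~\ref{prop:long}). It keeps them away from the parallel regions, and by parity it lets them cross each face at most twice. As a result we need neither the generalized parallelity bundles of \cite{La,QW} nor the classifications of normal disks and complementary pieces that take up most of \cite{QW}.

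We work in the piecewise-linear category. Let $X\subset S^3$ be the exterior of a knot $J$. By a {\it longitude} we mean any simple closed curve in $\partial X$ that crosses some meridian exactly once. Besides the Schoenflies theorem and the existence of prime decompositions, we use two elementary facts; see \cite{Ro} for background.
\begin{itemize}
\item[(E1)] Every longitude has the knot type of $J$. So if $J$ is nontrivial, no longitude bounds an embedded disk.
\item[(E2)] If $J$ is prime, a properly embedded annulus in $X$ bounded by two meridians cuts $X$ into two parts. One is a product region, across which the annulus is parallel into $\partial X$. The other is again the exterior of a knot of type $J$, with the same meridians.
\end{itemize}
For (E2), cap off the annulus with two meridian disks and apply the definition of a prime knot to the resulting sphere.

\vspace{8pt}

\noindent{\bf Outline of the proof.} Since crossing number is subadditive, we may discard trivial summands and replace the others by their prime factors. So we assume from now on that $n\geq1$ and that every $K_i$ is nontrivial and prime.

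\vspace{5pt}

\noindent{\bf Step 1.} We cut the space over a minimal diagram into $4c(K)$ boxes, each of which behaves like a tetrahedron, and we put disjoint exteriors of the $K_i$ in normal position. Together they meet each face in rectangles and at most one hexagon.

\vspace{5pt}

\noindent{\bf Step 2.} After trimming each exterior, we represent the mod $2$ linking number by a cocycle that vanishes on the sides of all rectangles but one. Dual to it is a longitude $L_i$ that meets each hexagon in at most two points.

\vspace{5pt}

\noindent{\bf Step 3.} We straighten the arcs of the $L_i$ in each box. They give at most four crossings there, and at most one in each of four special boxes.

\vspace{8pt}

\noindent{\bf Organization.} The three steps occupy Sections~\ref{sec:normal}, \ref{sec:long}, and \ref{sec:count}, respectively.

\section{Boxes and normal systems of knot exteriors}\label{sec:normal}
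In this section we describe the boxes and put the exteriors of the summands in normal position. Let $D\subset S^2$ be a diagram of $K$ with $c(K)$ crossings, and let $D^*$ be its dual graph. No edge of $D$ is a loop, by minimality, and no edge of $D^*$ is a loop, by the checkerboard coloring. The graph $D\cup D^*$ divides $S^2$ into $4c(K)$ embedded squares, four at each crossing.

Slit $S^2$ along one edge of $D^*$ to obtain a disk $R$, which we place in the plane. Let $C=R\times[-2,2]\subset\mathbb{R}^3\subset S^3$, with vertical projection $p:C\to R$. The slit diagram is the projection of a properly embedded arc $k\subset C$, and removing an open tube around $k$ from $C$ leaves the exterior of $K$. The {\it linking number} of a closed curve in $C\setminus k$ is its class in $H_1(C\setminus k)\cong\mathbb{Z}$.

A {\it box} is a set $p^{-1}(Q)$, where $Q$ is one of the squares. An {\it edge} is a component of $p^{-1}(v)\setminus k$, where $v$ is a vertex of a square. A {\it face} is a component of $p^{-1}(e)\setminus k$, where $e$ is a side of a square. Exactly four boxes have a face in $\partial C$.

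Identify each square $Q$ with $[0,4]^2$ so that the crossing is the origin, the overstrand lies along the $x$-axis, and the understrand lies along the $y$-axis. We do this so that adjacent squares parametrize their common sides in the same way. After rescaling the vertical lines of a given box, we may suppose that $k$ meets it in
\[O=[0,4]\times\{0\}\times\{1\}\quad\text{and}\quad U=\{0\}\times[0,4]\times\{-1\}.\]
We call $O$, $U$, the top $T=Q\times\{2\}$, and the bottom $B=Q\times\{-2\}$ the {\it corners} of the box. The box has six faces. Two are {\it bigons}: the face $y=0$, $z>1$ between $T$ and $O$, and the face $x=0$, $z<-1$ between $U$ and $B$. The other four are {\it triangular}, and one lies over each side of $Q$. A triangular face has a horizontal coordinate $s\in[0,4]$, a top corner, a bottom corner, and a middle corner at $s=0$; see Table~\ref{tab:faces}. Two boxes sharing a face give it the same coordinate $s$ and the same top, middle, and bottom. If we shrink each corner to a point and each bigon to an edge, the box becomes a tetrahedron with vertices $T,O,U,B$.

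\begin{table}[ht]
\caption{The four triangular faces of a box.}\label{tab:faces}
\centering
\begin{tabular}{l|c|ccc}
face & $s$ & top & middle & bottom\\ \hline
$x=4$ & $y$ & $T$ & $O$ & $B$\\
$x=0$, $z>-1$ & $y$ & $T$ & $O$ & $U$\\
$y=4$ & $x$ & $T$ & $U$ & $B$\\
$y=0$, $z<1$ & $x$ & $O$ & $U$ & $B$
\end{tabular}
\end{table}

Each endpoint of $k$ is the middle corner of two faces in $\partial C$. Around one endpoint, fix small disjoint concentric annuli $V_1,\ldots,V_n\subset\partial C$, each of which meets each of these two faces in one strip.

\begin{definition}\label{def:system}
A {\it system} consists of disjoint submanifolds $X_1,\ldots,X_n\subset C\setminus k$ such that $X_i$ is the exterior in $S^3$ of a knot of type $K_i$, $X_i\cap\partial C=V_i$, and the core of $V_i$ is a meridian of $X_i$. Let $A_i$ be the annulus $\overline{\partial X_i\setminus V_i}$. We require $A=A_1\cup\cdots\cup A_n$ to be transverse to the edges and faces.

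The {\it complexity} of a system is the pair $(w,m)$, ordered lexicographically. Here $w$ is the number of points in which $A$ meets the edges, and $m$ is the number of circles in which it meets the interiors of the faces.
\end{definition}

Systems exist. Choose disjoint balls in the interior of $C$, the $i$th of which meets $k$ in an arc tied in $K_i$, and remove a thin open tube around $k$. This leaves disjoint exteriors of the $K_i$ inside the exterior $E$ of $K$, and they meet the torus $\partial E$ in meridional annuli. An isotopy of $E$ slides these annuli onto the $V_i$, suitably numbered.

We fix a system of least complexity. The next proposition is the usual normalization argument; compare \cite[Proposition~4.4]{La} and \cite[Chapter~3]{Ma}.

\begin{proposition}\label{prop:normal}
The surface $A$ meets each box in disks. Each of these disks meets some edge, and meets no edge more than once.
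\end{proposition}

\begin{proof}
Let $\beta$ be a box. If some component of $A\cap\beta$ is not a disk, then $A\cap\beta$ has a compressing disk $\delta$ in the interior of $\beta$. The curve $\partial\delta$ has linking number $0$, while the core of each $A_i$ has linking number $\pm1$. So $\partial\delta$ bounds a disk $\delta'\subset A$, and $\delta'\not\subset\beta$. The sphere $\delta\cup\delta'$ bounds a ball in the interior of $C$. This ball misses $k$ and $A\setminus\delta'$, since each of their components reaches $\partial C$. Isotoping $\delta'$ to $\delta$ lowers the complexity, a contradiction. Thus $A$ meets all boxes in disks. No face contains a circle of $A$, for the disks on its two sides would form a sphere.

Suppose that a disk $\Delta$ of $A\cap\beta$ meets an edge twice. Choose $\Delta$ and the two points so that the segment $\alpha$ between them is minimal under inclusion. Any other disk of $A\cap\beta$ separates $\beta$ and misses $\Delta$, so it meets $\alpha$ an even number of times. Hence the interior of $\alpha$ misses $A$. Therefore $\alpha$ and an arc of $\Delta$ bound a disk $\delta\subset\beta$ whose interior misses $A\cup\partial\beta$. If the edge does not lie in $\partial C$, pushing $A$ across $\delta$ lowers $w$. If it does, then $\alpha$ is a spanning arc of some $V_i$, and $\partial\delta$ is a longitude of $X_i$, contrary to (E1).
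\end{proof}

As in a tetrahedron, each of these {\it normal disks} is either a {\it triangle}, which cuts off one corner, or a {\it quadrilateral}, which separates two corners from the other two. (These names ignore the sides that lie in bigons.) All quadrilaterals in a box are parallel. The sides of normal disks are called {\it normal arcs}.

Since the $X_i$ miss the corners, they inherit the following cell structure. They meet the edges in segments, which we call {\it rungs}. They meet the faces in {\it rectangles}, bounded by two parallel normal arcs and two rungs, and {\it hexagons}, bounded by three normal arcs and three rungs. A hexagon is the central region of a triangular face, so a face contains at most one, and a face in $\partial C$ contains none. Finally, they meet the boxes in balls, called {\it pieces}, of three kinds.
\begin{itemize}
\item A {\it slab} lies between two parallel normal disks. It has no hexagons.
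\item A {\it central piece} lies between four triangles, one at each corner. It meets each triangular face in a hexagon.
\item A {\it prism} lies between a quadrilateral and two triangles, which cut off the two corners on one side of the quadrilateral. We name the prism after these corners. It meets the two triangular faces containing both corners in hexagons. It meets each of the other two in a rectangle between the quadrilateral and a triangle.
\end{itemize}
Apart from slabs, and counting all the $X_i$ together, a box contains either one central piece or at most two prisms. Two prisms in a box have complementary names, so their hexagons occupy all four triangular faces.

\section{Rings and the choice of longitudes}\label{sec:long}
In this section we fix $i$ and construct a knot $L_i\subset X_i$ of type $K_i$.

\begin{definition}\label{def:ring}
Form a graph with a vertex for each rung of $X_i$ and, for each rectangle of $X_i$, an edge joining its two rungs. A {\it ring} is the union of the rectangles in a simple cycle of this graph. It is an embedded annulus or M\"obius band with boundary in $A_i$. A ring is {\it odd} if its core has odd linking number.
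\end{definition}

For example, $V_i$ is an odd ring with two rectangles.

\begin{proposition}\label{prop:ring}
There are an odd ring $V$ and a union of pieces $Y\subset X_i$ such that

(1) $Y$ is the exterior of a knot of type $K_i$;

(2) $\partial Y$ is the union of two meridional annuli, namely $V$ and a subannulus of $A_i$;

(3) $V$ is the only odd ring contained in $Y$.
\end{proposition}

\begin{proof}
Let $V$ be any odd ring. A simple closed curve in $A_i$ has linking number $0$ or $\pm1$, so $V$ is not a M\"obius band. Thus $V$ is an annulus bounded by two cores of $A_i$, and these bound an annulus $A_V\subset A_i$. Attach an outer collar to $X_i$ along $V_i$, so that $V$ becomes properly embedded. By (E2), $V$ cuts the result into two parts. Let $X_V$ be the part that does not contain the collar. It is a union of pieces with boundary $V\cup A_V$.

Suppose that $X_V$ is a product region between $V$ and $A_V$. If $V$ meets $V_i$, they share a rung. This rung and a spanning arc of $A_V$ bound a disk in $X_V$, and they form a longitude of $X_i$, contrary to (E1). If $V$ misses $V_i$, then so does $X_V$, and we can isotope $A_V$ across $X_V$ and slightly beyond $V$. This removes from $X_i$ the rungs lying in $X_V$ and creates no new ones, so it lowers $w$. Both cases are impossible. Hence $Y=X_V$ satisfies (1) and (2), by (E2).

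Now choose $V$ so that $X_V$ has the fewest pieces. If $V'\subset X_V$ is an odd ring, then the complement of $X_V$ in the enlarged $X_i$ is connected, contains the interior of the collar, and misses $V'$. So $X_{V'}\subset X_V$. By our choice $X_{V'}=X_V$, and comparing frontiers gives $V'=V$.
\end{proof}

\begin{proposition}\label{prop:long}
There is a knot $L_i\subset\partial Y$ of type $K_i$ with the following properties.

(1) It meets each hexagon in at most two points, which lie in the interiors of different normal arcs. These points cut $L_i$ into arcs, which we call {\it strings}.

(2) Each string, with one exception, lies in a single normal disk of a central piece or a prism. The {\it exceptional string} lies in the boundary of a prism, where it crosses a triangle, a rectangle, and the quadrilateral.

(3) No normal disk contains arcs of two different strings.
\end{proposition}

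\begin{proof}
A ring cannot lie entirely in bigons, because consecutive bigons follow the arc $k$ and never close up. So we can choose a rectangle $r\subset V$ in a triangular face. Exactly one piece $P$ of $Y$ contains $r$, and $P$ is not central.

Let $Z$ be the union of all rungs of $Y$ and all rectangles of $Y$ other than $r$. The group $H_1(Z;\mathbb{Z}/2)$ is generated by cores of rings, and none of these is odd, by Proposition~\ref{prop:ring}(3). So the class in $H^1(Y;\mathbb{Z}/2)$ given by the linking number restricts to zero on $Z$, and therefore comes from $H^1(Y,Z;\mathbb{Z}/2)$. In other words, it is represented by a cellular cocycle $\phi$ that vanishes on all $1$-cells of $Z$.

Call a $1$-cell {\it marked} if $\phi$ takes the value $1$ on it. No rung is marked, and every marked normal arc is a side of a hexagon or of $r$. Both normal arcs of $r$ are marked, since both components of $\partial V$ have odd linking number. The cocycle condition says that every $2$-cell has an even number of marked sides. In particular, {\it each hexagon has zero or two marked sides}.

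Consider a normal disk in $\partial Y$. In a central piece, only its three sides on hexagons can be marked. In a prism, only its two sides on hexagons and a side on $r$ can be marked. In a slab, only a side on $r$ can be marked. So the disk has zero or two marked sides, and it has none if it belongs to a slab. It follows that $P$ is a prism.

In each $2$-cell of the torus $\partial Y$ that has two marked sides, join their midpoints by an arc. These arcs form disjoint simple closed curves. Let $L_i$ be the curve that crosses $r$. It meets $V$ in a single spanning arc, so it is a longitude of $Y$ and has type $K_i$ by (E1). Properties (1)--(3) hold by construction.
\end{proof}

By (1), each prism contains at most two strings. We push the exceptional string slightly off $r$ into its prism, so that each string meets the boundary of its box only in its two ends.

\section{Counting the crossings}\label{sec:count}
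In this section we turn each $L_i$ into a diagram $D_i$ and prove Theorem~\ref{thm:main}. The arc $k$ is no longer an obstacle to isotopies. Crossings between different $L_i$ will not be counted, so in Steps~1 and~2 we treat each $i$ separately.

\vspace{5pt}

\noindent{\bf Step 1.} We fix the positions of the ends of the strings.

Call a normal arc in a triangular face a {\it top}, {\it middle}, or {\it bottom arc} according to the corner it cuts off. By an isotopy preserving every face, arrange that top arcs, bottom arcs, and arcs in bigons project injectively. Arrange also that the middle arcs in each face are nested wedges $>$, the outermost of which has its tip at $s=1$.

Put $(t,b)=(3,2)$ if the exceptional string of $L_i$ lies in a $TO$-prism, and put $(t,b)=(2,3)$ otherwise. Slide $L_i$ along the normal arcs so that, in every hexagon, it can meet the middle arc only at its tip, the top arc only at $s=t$, and the bottom arc only at $s=b$; see Figure~\ref{fig:points}. Each of these three points can be joined to the other two, and to each rung of the hexagon, by an arc in the hexagon that projects injectively.

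\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.75,font=\small]
\fill[gray!25] (0,3.3)--(4,3.3)--(4,0.7)--(0,0.7)--(0,1.4)--(1,2)--(0,2.6)--cycle;
\draw (0,0) rectangle (4,4);
\draw[thick] (0,3.3)--(4,3.3) (0,0.7)--(4,0.7) (0,2.6)--(1,2)--(0,1.4);
\draw[fill=white] (0,2) circle (2.5pt);
\fill (1,2) circle (2.5pt) (2,0.7) circle (2.5pt) (3,3.3) circle (2.5pt);
\node[right] at (1,2) {$s=1$};
\node[above] at (2,0.7) {$s=b$};
\node[below] at (3,3.3) {$s=t$};
\node[above] at (2,4) {top};
\node[below] at (2,0) {bottom};
\node[left] at (0,2) {middle};
\begin{scope}[xshift=6.5cm]
\draw (0,0) rectangle (4,4);
\draw[thick] (0,1)--(4,1) (0,3)--(4,3);
\foreach \x in {1,2}
  {\draw[thick] (\x,0)--(\x,0.85) (\x,1.15)--(\x,2.85) (\x,3.15)--(\x,4);}
\foreach \y/\n in {1/O,2/B,3/T} {\fill (4,\y) circle (2.5pt) node[right] {$\n$};}
\foreach \y/\n in {1/O,2/U,3/T} {\fill (0,\y) circle (2.5pt) node[left] {$\n$};}
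\foreach \x/\n in {1/U,2/B,3/T} {\fill (\x,4) circle (2.5pt) node[above] {$\n$};}
\foreach \x/\n in {1/U,2/B,3/O} {\fill (\x,0) circle (2.5pt) node[below] {$\n$};}
\end{scope}
\end{tikzpicture}
\caption{The case $(t,b)=(3,2)$. Left: a triangular face and its hexagon. Right: a square $Q$ with four strings. Each possible end is labeled by the corner that its normal arc cuts off.}\label{fig:points}
\end{figure}

\vspace{5pt}

\noindent{\bf Step 2.} We isotope the strings in each box $\beta=p^{-1}(Q)$, fixing their ends, so that each projects injectively onto a straight chord of $Q$.

One convention is needed. If the exceptional string has both ends in one face, we bend its chord slightly into $Q$. That face contains no other ends, so this chord crosses nothing.

Call a string {\it removable} if it can be isotoped, fixing its ends and missing the other strings, to an arc in $p^{-1}(\partial Q)$ that projects injectively and has either no end of another string vertically above it, or none vertically below it. Such an arc can be raised or lowered in $\partial\beta$ until it consists of two vertical segments and a straight chord in $T$ or $B$. A small push then makes it project injectively onto its chord. It now lies in a thin collar of $\partial\beta$, and does not obstruct isotopies of the other strings in the rest of $\beta$. So it suffices to delete the strings one at a time, each being removable among those that remain.

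First consider a string in a triangle $\Delta$. Its ends lie on two sides of $\Delta$ that are adjacent, or are joined by a side in a bigon. Push the string across $\Delta$ onto the corresponding arc of $\partial\Delta$, which projects injectively by Step~1. If $\Delta$ cuts off $T$ or $O$, then by Table~\ref{tab:faces} each of its sides is a top arc, a middle arc, or an arc in the upper bigon. No end lies above such an arc. Likewise, if $\Delta$ cuts off $U$ or $B$, no end lies below its sides. So the string is removable, and we delete all such strings.

At most one string remains in each prism, namely the one using its quadrilateral. It is unknotted in the prism, since it came from the boundary of the prism. The two hexagons of the prism share a rung or are joined by a rectangle in a bigon. So we can push the string through the prism onto an arc in these cells, and by Step~1 we can choose this arc to project injectively. If there is a second remaining string, its ends lie in the other two triangular faces. They can be vertically aligned with our arc only where it passes through a bigon, and they lie below the upper bigon and above the lower one. So the string is removable. This completes Step~2.

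\vspace{5pt}

\noindent{\bf Step 3.} We count the crossings of the resulting diagrams $D_1,\ldots,D_n$.

There are no crossings on the sides of the squares, because distinct ends have distinct projections. Inside a square, two chords cross at most once. We claim that the $D_i$ have at most four crossings in total in each square $Q$. If the box over $Q$ contains any strings, there are three cases.

\vspace{5pt}

\noindent{\bf Case 1.} The box contains a central piece.

All strings belong to one $L_i$, and each of the four triangles contains at most one. By Table~\ref{tab:faces}, the chord coming from the triangle at $T$ lies in $y\geq2$, and the one from $O$ lies in $y\leq1$. The chord from $B$ lies in $x\geq2$, and the one from $U$ lies in $x\leq1$. So at most four of the six pairs cross.

\vspace{5pt}

\noindent{\bf Case 2.} The box contains quadrilaterals separating $T,O$ from $U,B$.

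Consider a $TO$-prism, with the values $t,b$ of its own knot $L_i$. Its hexagons lie in $x=0$ and $x=4$. In both of them, the top, middle, and bottom arcs belong to the triangle at $T$, the triangle at $O$, and the quadrilateral, respectively. So strings in these three disks project into the parallel lines $y=t$, $y=1$, and $y=b$. Similarly, in a $UB$-prism, strings in the two triangles project into $x=1$ and $x=b$, and a string in the quadrilateral projects into $x=t$.

If either prism contains an exceptional string, then our choice of $(t,b)$ makes the line of its quadrilateral the middle one of the three. The exceptional chord runs from the middle line to an outer line, and any other chord from that prism lies in the other outer line. So two chords from the same prism never cross. Each prism has at most two strings, and we get at most $2\cdot2=4$ crossings.

\vspace{5pt}

\noindent{\bf Case 3.} The box contains quadrilaterals of one of the other two types.

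By Table~\ref{tab:faces}, the two hexagons of each prism lie over adjacent sides of $Q$. So a diagonal of $Q$ separates the chords of one prism from those of the other. Each prism gives at most one crossing, and there are at most two in total.

\vspace{5pt}

This proves the claim. Finally, each of the four boxes with a face in $\partial C$ has a triangular face without a hexagon. Such a box contains no central piece and at most one prism, so it gives at most one crossing. Since $D_i$ is a diagram of $K_i$,
\[c(K_1)+\cdots+c(K_n)\leq 4\bigl(4c(K)-4\bigr)+4=16\,c(K)-12,\]
and Theorem~\ref{thm:main} is proved. \qed

\end{document}
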